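\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbb{T}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\fm{\mathfrak{m}}

\begin{document}
\title[Non-local equations with general L\'evy kernels]{Sharp $L_p$-estimates for non-local elliptic equations with general $x$-dependent L\'evy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{45K05, 35B65, 42B25}
\keywords{non-local elliptic equations, Bessel potential spaces, singular L\'evy measures, Dini conditions.}

\begin{abstract}
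We study non-local operators of order $\sigma\in(0,2)$ in $\bR^d$ whose L\'evy kernel $K(x,dy)$ depends on $x$ and may be singular and non-symmetric. Its size is restricted only by a tail bound and a nondegeneracy condition. For $p>\max\{1,d/\sigma\}$ we prove that the operator is continuous from $H^\sigma_p$ to $L_p$, and that the corresponding elliptic equation is uniquely solvable, if the modulus of continuity $\omega$ of $K$ in $x$ satisfies $\int_0^1\Phi(\omega(r))\,dr/r<\infty$. Here $\Phi(t)$ is $t^{d/(d-\sigma)}$, $t^2\log(e/t)$, or $t^2$ according as $\sigma$ is less than, equal to, or greater than $d/2$. Both this condition and the range of $p$ are optimal. In particular, the square-Dini condition, which is sharp for kernels comparable to $|y|^{-d-\sigma}$, is insufficient when $\sigma\le d/2$. For kernels with a bounded density with respect to one, possibly singular, L\'evy measure, we show that square-Dini continuity of the density suffices for all $p\in(1,\infty)$.
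\end{abstract}

\maketitle

\section{Introduction}

The generator of a Markov process which moves only by jumps is a non-local operator. Its resolvent equation is
\begin{equation}\label{eq}
Lu-\lambda u=f\quad\text{in }\bR^d,
\end{equation}
where $\lambda\ge0$ and
\begin{equation}\label{L}
Lu(x)=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\chi^{(\sigma)}(y)\big)\,K(x,dy).
\end{equation}
Here $\sigma\in(0,2)$, and $\chi^{(\sigma)}$ equals $0$, $1_{B_1}$, or $1$ for $\sigma<1$, $\sigma=1$, or $\sigma>1$, respectively. For each $x$, $K(x,\cdot)$ is a nonnegative Borel measure on $\bR^d\setminus\{0\}$, and it depends measurably on $x$. That $L$ is elliptic of order $\sigma$ is expressed by the conditions
\begin{align}
K(x,B_\rho^c)&\le\Lambda\rho^{-\sigma},&&\rho>0,\label{upper}\\
\int_{\bR^d}\big(1-\cos(\xi\cdot y)\big)\,K(x,dy)&\ge\nu|\xi|^\sigma,&&\xi\in\bR^d,\label{lower}
\end{align}
with constants $\nu,\Lambda>0$. If $\sigma=1$, we always assume in addition that
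\begin{equation}\label{cancel}
\int_{r\le|y|<R}y\,K(x,dy)=0,\qquad 0<r<R<\infty.
\end{equation}

For $K(x,dy)=a(y)|y|^{-d-\sigma}dy$ with $a$ measurable and bounded between two positive constants, Dong and Kim \cite[Theorem 2.1]{DK12} proved that $L$ is continuous from the Bessel potential space $H^\sigma_p$ to $L_p$ and that \eqref{eq} is uniquely solvable in $H^\sigma_p$ for $\lambda>0$ and $1<p<\infty$. They asked what happens when the kernel depends on $x$. Their theorem has since been extended in two directions.

The first direction concerns singular measures which do not depend on $x$. Zhang \cite{Zh13} treated measures lying between two stable L\'evy measures. Dong and Ryu \cite{DR} treated parabolic equations with general measures satisfying \eqref{upper} and a nondegeneracy condition.

The second direction concerns kernels $a(x,y)|y|^{-d-\sigma}dy$ with bounded $a$. H\"older continuity in $x$ was shown to suffice by Mikulevicius and Pragarauskas \cite{MP14} for large $p$, and by Dong, Jung, and Kim \cite{DJK23} for all $p$. Liu \cite{Liu} showed that uniform continuity does not suffice, and Ryu \cite{Ryu} showed that Dini continuity does. Most recently, Dong, Jung, and Kim \cite{DJK26} proved that the sharp condition on the modulus of continuity $\omega$ of $a$ in $x$ is $\int_0^1\omega(r)^2\,dr/r<\infty$.

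Less is known about kernels which are both singular and $x$-dependent. The closest result that we know of is due to Chen and Zhang \cite{CZ16}. They consider, for sufficiently large $p$, H\"older continuous families of measures lying between two stable L\'evy measures, and their images under uniformly continuous matrices.

In this paper we determine the sharp condition for the whole class \eqref{upper}--\eqref{cancel}. Suppose that $K$ has modulus of continuity $\omega$ in total variation:
\begin{equation}\label{TV}
|K(x,\cdot)-K(z,\cdot)|(B_\rho^c)\le\Lambda\,\omega(|x-z|)\rho^{-\sigma},\qquad 0<|x-z|\le1,\ \rho>0.
\end{equation}
For $t\in[0,1]$ set
\begin{equation}\label{Phi}
\Phi(t)=\begin{cases}
t^{d/(d-\sigma)}&\text{if }\sigma<d/2,\\
t^2\log(e/t)&\text{if }\sigma=d/2,\\
t^2&\text{if }\sigma>d/2.
\end{cases}
\end{equation}
We prove the continuity of $L$, the a priori estimate, and the unique solvability for large $\lambda$ provided that $p>d/\sigma$ and
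\begin{equation}\label{Dini}
\int_0^1\Phi(\omega(r))\,\frac{dr}r<\infty,
\end{equation}
and we show that neither requirement can be weakened. Thus, for $\omega(r)=(\log(e/r))^{-\beta}$, the $L_p$-theory holds throughout the class if and only if
\[
\beta>\max\{1/2,\,1-\sigma/d\}.
\]
The positive result only needs a weak form of \eqref{TV}, which allows the measures $K(x,\cdot)$ to be mutually singular. We also prove that, if $K(x,dy)=a(x,y)\mu(dy)$ with $a$ bounded and $\mu$ an arbitrary measure satisfying \eqref{upper}, then a square-Dini condition on $a$ suffices for every $p\in(1,\infty)$. This contains the main theorem of \cite{DK12}, the unweighted global elliptic results of \cite{DJK23,Ryu,DJK26}, and the elliptic counterpart of the unweighted result of \cite{DR}. We do not treat parabolic equations. Nor do we treat Muckenhoupt weights, for which the continuity of $L$ fails in general even for $x$-independent measures \cite{DR}.

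Our proof starts, as does that in \cite{DJK26}, from a Littlewood--Paley decomposition $u=\sum u_j$ and a splitting of $Lu_j$ into an almost orthogonal part and an error proportional to $\omega$. For pseudo-differential operators this idea and the square-Dini condition go back to Coifman and Meyer \cite{CM78}. In \cite{DJK26} the error is bounded by the Hardy--Littlewood maximal function of $u_j$ and summed by the Cauchy--Schwarz inequality. Under \eqref{upper} alone, the jumps from $x$ may be aimed at the points where $u_j$ is largest. One then only has a bound by a maximal function of Peetre type \cite{Pe75}, for which the required $\ell_2$-valued inequality is not available when $\sigma\le d/2$; cf. Christ and Seeger \cite{CS06}. The key step is a substitute for this inequality, Proposition \ref{key}, and this is where $\Phi$ appears. To obtain the a priori estimate, we freeze and invert the operator separately at each frequency $2^j$, on balls of radius $2^{-(1-\varepsilon)j}$. This choice of scale is familiar from symbol smoothing \cite{Ta91}. No earlier $L_p$-theory for rough kernels is used.

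The results are stated in Section \ref{sec2}. We prove the maximal function estimates in Section \ref{sec3} and study the frozen operators in Section \ref{sec4}. The proof of the main theorem is completed in Section \ref{sec5}, and Section \ref{sec6} contains the counterexamples.

\section{Main results}\label{sec2}

\subsection{Function spaces and notation}
Let $1<p<\infty$. All function spaces are over $\bR^d$ unless indicated otherwise. We write
\[
\|u\|_{H^\sigma_p}=\|(1-\Delta)^{\sigma/2}u\|_{L_p},\qquad
\|u\|_{\dot H^\sigma_p}=\|(-\Delta)^{\sigma/2}u\|_{L_p},
\]
so that $\|u\|_{H^\sigma_p}\approx\|u\|_{L_p}+\|u\|_{\dot H^\sigma_p}$. The average of $g$ over a set $Q$ is $(g)_Q$, and $\cM$ is the Hardy--Littlewood maximal operator. For a sequence of functions, $\|(h_j)\|_{L_p(\ell_2)}=\|(\sum_j|h_j|^2)^{1/2}\|_{L_p}$. The spectrum of a function is the support of its Fourier transform.

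A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to[0,1]$. Note that $\Phi$ is increasing, $\Phi(t)\ge t^2$, and $\Phi(t)/t^2$ is nonincreasing.

We fix an arbitrary number $\kappa>1$. Up to the end of Section \ref{sec5}, $N$ and $c$ denote positive constants which may change from line to line and depend only on $d,\sigma,p,\nu,\Lambda,\kappa$.

\subsection{Main theorems}
We impose one of the following two assumptions, in which $\omega$ is a modulus.

\begin{assumptionA}
We have $p>d/\sigma$, and $\omega$ satisfies \eqref{Dini}. Whenever $0<r\le 1$, $|x-z|\le r$, $r^\kappa\le\rho\le r$, and $\psi\in C^1$ is supported in $\{\rho\le|y|\le r\}$,
\begin{equation}\label{weak}
\Big|\int\psi(y)\big(K(x,dy)-K(z,dy)\big)\Big|\le\Lambda\,\omega(r)\rho^{-\sigma}\big(\sup|\psi|+r^\kappa\sup|\nabla\psi|\big).
\end{equation}
\end{assumptionA}

Clearly \eqref{TV} implies \eqref{weak}.

\begin{assumptionB}
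We have $K(x,dy)=a(x,y)\mu(dy)$, where $a$ is Borel measurable, $0\le a\le1$, and $\mu(B_\rho^c)\le\Lambda\rho^{-\sigma}$ for all $\rho>0$. Moreover, $\int_0^1\omega(r)^2\,dr/r<\infty$, and for $0<r\le1$,
\begin{equation}\label{dom}
|a(x,y)-a(z,y)|\le\omega(r)\quad\text{if }|x-z|\le r\text{ and }r^\kappa\le|y|\le r.
\end{equation}
\end{assumptionB}

\begin{theorem}[$L_p$-solvability]\label{main}
Let $0<\sigma<2$ and $1<p<\infty$. Suppose that $K$ satisfies \eqref{upper}, \eqref{cancel} if $\sigma=1$, and either Assumption A or Assumption B. Then $L$ extends from the Schwartz class to a continuous operator from $H^\sigma_p$ to $L_p$.

Suppose that \eqref{lower} holds as well. Then there are constants $N$, depending only on $d,\sigma,p,\nu,\Lambda,\kappa$, and $N_1,\lambda_0>0$, depending also on $\omega$, with the following properties. For all $\lambda\ge0$ and $u\in H^\sigma_p$,
\begin{equation}\label{est0}
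\|u\|_{H^\sigma_p}+\lambda\|u\|_{L_p}\le N\|Lu-\lambda u\|_{L_p}+N_1\|u\|_{L_p}.
\end{equation}
For all $\lambda\ge\lambda_0$ and $f\in L_p$, the equation \eqref{eq} has a unique solution $u\in H^\sigma_p$, and
\begin{equation}\label{est}
\|u\|_{\dot H^\sigma_p}+\sqrt\lambda\,\|u\|_{\dot H^{\sigma/2}_p}+\lambda\|u\|_{L_p}\le N\|f\|_{L_p}.
\end{equation}
\end{theorem}

The next theorem shows that Assumption A is optimal, even if \eqref{weak} is strengthened to \eqref{TV}. Call a kernel \emph{regular} if it satisfies \eqref{upper} for some $\Lambda$ and has a density $K(x,y)$ which is smooth for $y\ne0$, even in $y$, and bounded below by a positive multiple of $|y|^{-d-\sigma}$. Such a kernel satisfies \eqref{lower} and \eqref{cancel}.

\begin{theorem}[Sharpness]\label{sharp}
Let $0<\sigma<2$.

(i) Let $\omega$ be a modulus for which \eqref{Dini} fails, $\omega(0+)=0$, and $\omega(r)/r$ is nonincreasing. Then there is a regular kernel satisfying \eqref{TV} for some $\Lambda$ such that, for every $p\in(1,\infty)$,
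\[
\{(u,Lu):u\in C_0^\infty\}\quad\text{is a dense subset of }H^\sigma_p\times L_p.
\]
In particular, $L$ is not continuous from $H^\sigma_p$ to $L_p$, and there are no $\lambda,N,N_1$ for which \eqref{est0} holds on $C_0^\infty$.

(ii) There are a regular kernel satisfying \eqref{TV} with $\omega(r)=r$ and a function $u\in C_0^\infty$ such that $Lu\notin L_p$ for every $p\le d/\sigma$.
\end{theorem}

For $\sigma>d/2$, the failure of the continuity and of the estimate in (i) is already contained in \cite{DJK26}, as is the optimality of the square-Dini condition in Assumption B. The new range in (i) is $\sigma\le d/2$, which covers all $\sigma$ when $d\ge4$.

\begin{remark}
If $K$ is independent of $x$, then Assumption B holds with $a\equiv1$ and $\omega\equiv0$. Since \eqref{upper}--\eqref{cancel} are invariant under scaling, any $\lambda>0$ can be reduced to $\lambda_0$. Hence in this case the solvability holds for all $\lambda>0$, and \eqref{est} holds for all $\lambda\ge0$, as in \cite{DK12}.
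\end{remark}

\begin{remark}
Even for $\mu(dy)=|y|^{-d-\sigma}dy$, the condition \eqref{dom} is weaker than the one in \cite{DJK26}, because it does not ask for continuity uniformly in $y$. For instance, if $0<\gamma<1$, then $a(x,y)=(2+\sin(x_1|y|^{-\gamma}))/3$ satisfies \eqref{dom} with $1<\kappa<1/\gamma$ and $\omega(r)=r^{1-\kappa\gamma}$.
\end{remark}

\begin{remark}
Let $\mu$ be any symmetric measure satisfying \eqref{upper} and \eqref{lower}, possibly a purely atomic one. Let $K(x,\cdot)$ be its image under $y\mapsto A(x)y$, where the matrices $A$ and $A^{-1}$ are bounded and $A\in C^\beta$ for some $\beta\in(0,1)$. Then \eqref{TV} may fail for every modulus with $\omega(0+)=0$. However, for $\psi$ as in \eqref{weak}, the function $\psi(A(x)y)-\psi(A(z)y)$ vanishes unless $\rho/C\le|y|\le Cr$, and it is bounded by $Cr^{1+\beta}\sup|\nabla\psi|$, where $C=C(A)$. Therefore \eqref{weak} holds with $\kappa=1+\beta/2$, $\omega(r)=r^{\beta/2}$, and a larger $\Lambda$, and Theorem \ref{main} applies for all $p>\max\{1,d/\sigma\}$. Uniformly continuous matrices as in \cite{CZ16} are not covered.
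\end{remark}

\section{Maximal function estimates}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} the hypotheses of the first part of Theorem \ref{main} are in force, and $u\not\equiv0$ is a Schwartz function.

Fix a smooth radially nonincreasing function $\varphi_0$ which equals $1$ in $B_1$ and $0$ outside $B_2$, and put $\varphi(\xi)=\varphi_0(\xi)-\varphi_0(2\xi)$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the operators with symbols $\varphi_0(\xi)$ and $\varphi(2^{-j}\xi)$, and set $u_j=\Delta_ju$. We recall the Littlewood--Paley inequalities (see \cite{Tr83})
\begin{equation}\label{LP}
\begin{gathered}
\|(2^{j\sigma}u_j)\|_{L_p(\ell_2)}\approx\|u\|_{H^\sigma_p},\qquad
\|(\Delta_jf)\|_{L_p(\ell_2)}\le N\|f\|_{L_p},\\
\Big\|\sum_jU_j\Big\|_{L_p}\le N\|(U_j)\|_{L_p(\ell_2)},
\end{gathered}
\end{equation}
where in the last one $U_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. We also recall the Fefferman--Stein theorem \cite{FS71} that $\cM$ is bounded on $L_p(\ell_q)$ for $1<p,q<\infty$.

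Set $\Theta_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$, and write $\Theta_jh$ for $\Theta_j*h$. We have $\Theta_j*\Theta_j\approx\Theta_j$. An integrable function $h$ with spectrum in $\{|\xi|\le2^{j+2}\}$ is reproduced by convolution with a dilate of a fixed Schwartz function. Hence
\begin{equation}\label{repro}
|D^kh|\le N2^{jk}\Theta_j|h|,\qquad k=0,1,2.
\end{equation}
Define
\[
g_j=2^{j\sigma}\Theta_j|u_j|,\qquad S=\Big(\sum_{j\ge0}g_j^2\Big)^{1/2}.
\]
Since $\Theta_j|h|\le N\cM h$, we have $\|S\|_{L_p}\le N\|u\|_{H^\sigma_p}$. From the form of $\Theta_j$,
\begin{equation}\label{slow}
g_j(x')\le Ng_j(x)\quad\text{if }|x-x'|\le2\sqrt d\,2^{-j}.
\end{equation}

The following functions measure $g_j$ at the end of a jump of length about $2^{m-j}$, where $m\ge0$. Under Assumption A we set
\[
G_{j,m}(x)=\sup_{|y|\le2^{m+1-j}}g_j(x+y),
\]
and under Assumption B we set
\[
G_{j,m}(x)=g_j(x)+2^{(m-j)\sigma}\int_{2^{m-1-j}\le|y|\le2^{m+1-j}}g_j(x+y)\,\mu(dy).
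\]
In both cases we put $G_j=\sum_{m\ge0}2^{-m\sigma}G_{j,m}$.

Under Assumption A, averaging over $B_{2^{-j}}(x+y)$ and using \eqref{slow}, we get for any fixed $\tau>0$
\begin{equation}\label{Peetre}
G_{j,m}(x)^\tau\le N(d,\tau)\,2^{md}\,(g_j^\tau)_{B_{2^{m+2-j}}(x)}.
\end{equation}
By \eqref{Peetre} with $\tau=p>d/\sigma$, or by Minkowski's inequality under Assumption B,
\begin{equation}\label{single}
2^{-m\sigma}\|G_{j,m}\|_{L_p}\le N2^{-cm}\|g_j\|_{L_p},\qquad\|G_j\|_{L_p}\le N\|g_j\|_{L_p}.
\end{equation}

From now on $s=\min\{\sigma,1\}/2$. We call a sequence of nonnegative kernels $P_j(x,y)$ \emph{admissible} if, for all $j$,
\begin{equation}\label{adm}
\sup_x\int\big(P_j(x,y)+P_j(y,x)\big)(1+2^j|x-y|)^s\,dy\le N.
\end{equation}
The integral operator with kernel $P_j$ is also denoted by $P_j$.

\begin{lemma}\label{CZ}
If $(P_j)$ is admissible, then
\[
\|(\Theta_jP_j\Theta_jh_j)\|_{L_p(\ell_2)}\le N\|(h_j)\|_{L_p(\ell_2)}.
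\]
\end{lemma}

\begin{proof}
It suffices to consider finitely many $j$. The weight in \eqref{adm} is submultiplicative and $s<1$, so the kernels $Q_j$ of $\Theta_jP_j\Theta_j$ are admissible. By Schur's test the lemma holds for $p=2$. Let $t=|y-y'|$. Since $\|\Theta_j(\cdot-y)-\Theta_j(\cdot-y')\|_{L_1}\le N2^jt$, and by \eqref{adm} for $Q_j$,
\[
\sum_j\int_{|x-y|>2t}|Q_j(x,y)-Q_j(x,y')|\,dx\le N\sum_j\min\{2^jt,(2^jt)^{-s}\}\le N.
\]
The same is true for the transposed kernels. Thus the diagonal operator $(h_j)\mapsto(Q_jh_j)$ is bounded on $L_2(\ell_2)$, and its kernel satisfies H\"ormander's condition in both variables. By the vector-valued Calder\'on--Zygmund theorem \cite[Chapter 5]{Du01}, it is bounded on $L_p(\ell_2)$.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{key}
Let $\alpha_j\in[0,1]$. Put $\gamma=\sum_j\Phi(\alpha_j)$ under Assumption A and $\gamma=\sum_j\alpha_j^2$ under Assumption B. If $\gamma\le1$, then
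\[
\Big\|\sum_j\alpha_jG_j\Big\|_{L_p}\le N\gamma^{1/2}\|u\|_{H^\sigma_p}.
\]
\end{proposition}

\begin{proof}
In the first two cases we show that $\|(G_j)\|_{L_p(\ell_2)}\le N\|u\|_{H^\sigma_p}$, which suffices by the Cauchy--Schwarz inequality.

\emph{Case 1: Assumption B.} Here $G_j=\pi_j*g_j$ for a measure $\pi_j$ with
\[
\int(1+2^j|y|)^s\,\pi_j(dy)\le N\sum_{m\ge0}2^{m(s-\sigma)}\le N.
\]
The kernels $P_j(x,y)=(\pi_j*\Theta_j)(x-y)$ are admissible, and $G_j\le N\Theta_jP_j\Theta_j(2^{j\sigma}|u_j|)$. It remains to apply Lemma \ref{CZ} and \eqref{LP}.

\emph{Case 2: Assumption A with $\sigma>d/2$.} Choose $\tau$ with $d/\sigma<\tau<\min\{2,p\}$. By \eqref{Peetre}, $G_j\le N(\cM(g_j^\tau))^{1/\tau}$. We then use the boundedness of $\cM$ on $L_{p/\tau}(\ell_{2/\tau})$.

\emph{Case 3: Assumption A with $\sigma\le d/2$.} We may assume that $\gamma>0$ and that only finitely many $\alpha_j$ are nonzero. The numbers $\alpha_j'=\gamma^{-1/2}\alpha_j$ lie in $[0,1]$ because $\Phi(t)\ge t^2$, and $\sum\Phi(\alpha_j')\le1$ because $\Phi(t)/t^2$ is nonincreasing. Hence it is enough to prove that $\|\sum\alpha_jG_j\|_{L_p}\le N\|S\|_{L_p}$ whenever $\gamma\le1$.

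Fix $\tau\in(d/\sigma,p)$, so that $\tau>2$, and set $Y=(\cM(S^\tau))^{1/\tau}$. We claim that, for any dyadic cube $Q$ of side $2^{-i}$, $i\ge0$, and any $x_0\in Q$,
\begin{equation}\label{carleson}
\sum_{j\ge i}\sum_{m\ge0}\alpha_j2^{-m\sigma}(G_{j,m})_Q\le NY_0,\qquad Y_0:=Y(x_0)\in(0,\infty).
\end{equation}

If $m>j-i$ and $x\in Q$, then $B_{2^{m+2-j}}(x)\subset B_{N2^{m-j}}(x_0)$, and \eqref{Peetre} gives $G_{j,m}(x)\le N2^{md/\tau}Y_0$. These terms contribute at most
\[
NY_0\sum_{j\ge i}\sum_{m>j-i}2^{-m(\sigma-d/\tau)}\le NY_0.
\]

Now let $m\le j-i$ and $\alpha_j>0$. For any $t>0$ we have $g_j\le t+g_j1_{g_j>t}$. Thus, as in \eqref{Peetre},
\[
G_{j,m}(x)\le Nt+N2^{md}(g_j1_{g_j>t})_{B_{2^{m+2-j}}(x)}.
\]
We average over $x\in Q$ and use Fubini's theorem. With $Q^*=B_{(4+\sqrt d)2^{-i}}(x_0)$ and $b=b_{j,m}=\alpha_j2^{m(d-\sigma)}$, we obtain
\begin{equation}\label{two}
\alpha_j2^{-m\sigma}(G_{j,m})_Q\le N2^{-md}\,b\,t+Nb\,(g_j1_{g_j>t})_{Q^*}.
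\end{equation}
We choose
\[
t=t_{j,m}=Y_0\min\{b,b^{1/(\tau-1)}\}.
\]

Let $m_j\ge0$ be the largest $m$ with $b_{j,m}\le1$, so that $2^{m_j(d-\sigma)}\approx1/\alpha_j$. Put $\tau'=\tau/(\tau-1)$. Since $\tau>d/\sigma$, we have $(d-\sigma)\tau'<d$, and $2^{-md}b_{j,m}^{\tau'}$ decreases geometrically in $m$. Therefore
\[
\sum_{m\ge0}2^{-md}\min\{b_{j,m}^2,b_{j,m}^{\tau'}\}\le\alpha_j^2\sum_{m=0}^{m_j}2^{m(d-2\sigma)}+N2^{-m_jd}\le N\Phi(\alpha_j).
\]
Hence the first terms on the right-hand side of \eqref{two} add up to at most $NY_0$.

For the second terms, note that $g_j>t_{j,m}$ implies $b_{j,m}<\max\{g_j/Y_0,(g_j/Y_0)^{\tau-1}\}$. As $b_{j,m}$ increases geometrically in $m$ and $\tau>2$, we have pointwise
\[
\sum_{j,m}b_{j,m}\,g_j1_{g_j>t_{j,m}}\le N\sum_j\Big(\frac{g_j^2}{Y_0}+\frac{g_j^\tau}{Y_0^{\tau-1}}\Big)\le N\Big(\frac{S^2}{Y_0}+\frac{S^\tau}{Y_0^{\tau-1}}\Big).
\]
The average of the right-hand side over $Q^*$ is at most $NY_0$. This proves \eqref{carleson}.

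We finish with an argument of Garsia \cite{Ga73}. On each dyadic cube of side $2^{-j}$, let $h_j$ equal the infimum of $\alpha_jG_j$ over that cube. By \eqref{slow}, $h_j\le\alpha_jG_j\le Nh_j$. Put $H_{-1}=0$, $H_i=\sum_{j\le i}h_j$, and $H=\sum_jh_j$. Then $H\in L_p$ by \eqref{single}, and
\[
H^p\le p\sum_jh_jH_j^{p-1}=p\sum_{i\ge0}\big(H_i^{p-1}-H_{i-1}^{p-1}\big)\sum_{j\ge i}h_j.
\]
The factor in parentheses is nonnegative and constant on dyadic cubes of side $2^{-i}$. Thus \eqref{carleson} yields $\int H^p\,dx\le N\int H^{p-1}Y\,dx$. By H\"older's inequality and $\tau<p$, we conclude that $\|H\|_{L_p}\le N\|Y\|_{L_p}\le N\|S\|_{L_p}$.
\end{proof}

\section{Estimates for frozen operators}\label{sec4}

Set
\[
\varepsilon=\frac{\kappa-1}{\kappa+1},\qquad r_j=2^{-(1-\varepsilon)j},\qquad
\zeta_j(y)=\sum_{|m|\le\varepsilon j-1}\varphi(2^{j-m}y).
\]
Then $r_j^\kappa=2^{-(1+\varepsilon)j}$. The function $\zeta_j$ is radial, takes values in $[0,1]$, is supported in $\{r_j^\kappa\le|y|\le r_j\}$, and equals $1$ for $4r_j^\kappa\le|y|\le r_j/4$. For $z\in\bR^d$, let $L_{j,z}$ be the translation invariant operator obtained from \eqref{L} by replacing $K(x,dy)$ with $\zeta_j(y)K(z,dy)$.

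We denote by $\delta_J$ various quantities, defined for large $J$, which tend to zero as $J\to\infty$ and otherwise depend only on $d,\sigma,p,\nu,\Lambda,\kappa$, and $\omega$.

\begin{lemma}\label{freeze}
There are functions $W_j\ge0$ with
\begin{equation}\label{W}
\Big\|\sum_{j\ge J}W_j\Big\|_{L_p}\le\delta_J\|u\|_{H^\sigma_p}
\end{equation}
such that the following holds. If $j\ge0$, and $v=u_j$ or $v=\Delta_iu_j$ with $|i-j|\le2$, then
\begin{align}
|Lv(x)|+|L_{j,z}v(x)|&\le NG_j(x)&&\text{for all }x,z,\label{f1}\\
|Lv(x)-L_{j,z}v(x)|&\le NW_j(x)&&\text{if }|x-z|\le r_j.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{repro} and $\Theta_j*\Theta_j\approx\Theta_j$, we have $|D^kv|\le N2^{j(k-\sigma)}g_j$ for $k=0,1,2$. Let $\chi=\chi^{(\sigma)}$ if $\sigma\ne1$, and $\chi(y)=\varphi_0(2^jy)$ if $\sigma=1$. Because of \eqref{cancel} and since $\zeta_j$ is radial, we may use $\chi$ in place of $\chi^{(\sigma)}$ in both $L$ and $L_{j,z}$. Fix $x$ and, for $m\in\bZ$, set
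\[
\psi_m(y)=\big(v(x+y)-v(x)-y\cdot\nabla v(x)\chi(y)\big)\varphi(2^{j-m}y).
\]
This function is supported in $\{2^{m-1-j}\le|y|\le2^{m+1-j}\}$. If $m\le0$, Taylor's formula and \eqref{slow} give
\[
|\psi_m|+2^{m-j}|\nabla\psi_m|\le N2^{-j\sigma}2^{km}g_j(x),
\]
where $k=1$ for $\sigma<1$ and $k=2$ for $\sigma\ge1$. If $m>0$, we estimate each term separately and get
\[
|\psi_m(y)|+2^{-j}|\nabla\psi_m(y)|\le N2^{-j\sigma}\big(g_j(x+y)+g_j(x)+1_{\sigma>1}2^mg_j(x)\big).
\]
Consequently, by \eqref{upper} under Assumption A and by $K(z,\cdot)\le\mu$ under Assumption B, there is $c_0=c_0(\sigma)>0$ such that for every $z$
\[
\int|\psi_m(y)|\,K(z,dy)\le NA_{j,m}(x),\qquad A_{j,m}:=2^{-c_0|m|}g_j+1_{m>0}2^{-m\sigma}G_{j,m}.
\]
Since $\sum_mA_{j,m}\le NG_j$, we obtain \eqref{f1}.

Let $|m|\le\varepsilon j-1$ and $|x-z|\le r_j$. Then $\psi_m$ is supported in $\{r_j^\kappa\le|y|\le r_j\}$, and $r_j^\kappa\le\min\{2^{m-j},2^{-j}\}$. By the same bounds and either \eqref{weak} with $\rho=2^{m-1-j}$ or \eqref{dom},
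\[
\Big|\int\psi_m(y)\big(K(x,dy)-K(z,dy)\big)\Big|\le N\omega(r_j)A_{j,m}(x).
\]
Thus \eqref{f2} holds with
\[
W_j=\omega(r_j)G_j+\sum_{|m|>\varepsilon j-1}A_{j,m}.
\]
By \eqref{single}, the last sum has $L_p$ norm at most $N2^{-cj}\|u\|_{H^\sigma_p}$. As $\omega$ is nondecreasing and $(r_j)$ is geometric, $\sum_j\Phi(\omega(r_j))$ converges under Assumption A, and $\sum_j\omega(r_j)^2$ converges under Assumption B. Hence \eqref{W} follows from Proposition \ref{key} with $\alpha_j=\omega(r_j)1_{j\ge J}$.
\end{proof}

Next we represent $L_{j,z}$ and its resolvent at frequency $2^j$ by kernels which are integrable with the submultiplicative weight
\[
w_j(x)=(1+2^j|x|)^s(1+|x|/r_j)^{d+1}\le(1+2^j|x|)^{d+2}.
\]

\begin{lemma}\label{kernel}
For $j\ge1$ there are functions $k_{j,z}(x)$, jointly measurable in $(z,x)$ and with spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, such that
\begin{equation}\label{kw}
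\int|k_{j,z}|\,w_j\,dx\le N
\end{equation}
and $L_{j,z}v=2^{j\sigma}k_{j,z}*v$ for all Schwartz functions $v$ with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

If \eqref{lower} holds, $\lambda\ge0$, and $j\ge J_0(d,\sigma,\nu,\Lambda,\kappa)$, then there are functions $q_{j,z}$ with the same measurability, spectrum, and bound \eqref{kw}, such that $2^{j\sigma}v=q_{j,z}*(\lambda v-L_{j,z}v)$ for the same $v$.
\end{lemma}

\begin{proof}
Let $\tilde K$ be the image of $2^{-j\sigma}\zeta_j(y)K(z,dy)$ under $y\mapsto2^jy$. It satisfies \eqref{upper} and is supported in $\{|y|\le T\}$, where $T=2^{\varepsilon j}$. The symbol of $L_{j,z}$ is $2^{j\sigma}\fm(2^{-j}\xi)$ with
\[
\fm(\xi)=\int\big(e^{i\xi\cdot y}-1-i\xi\cdot y\,\chi^{(\sigma)}(y)\big)\,\tilde K(dy);
\]
for $\sigma=1$ this uses \eqref{cancel}. Take $\phi\in C_0^\infty(\{1/4<|\xi|<4\})$ equal to $1$ for $1/2\le|\xi|\le2$. By scaling, it suffices to bound $\cF^{-1}(\phi\fm)$ and $\cF^{-1}(\phi/(\lambda-\fm))$, uniformly in $\lambda\ge0$, in the space $L_1(w\,dx)$ with $w(x)=(1+|x|)^s(1+|x|/T)^{d+1}$. The measurability in $z$ is clear from these formulas.

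For $R\ge1$ write $\fm=\fm_0+\fm_1$, where $\fm_1(\xi)=\int_{|y|\ge R}e^{i\xi\cdot y}\tilde K(dy)$. By \eqref{upper}, $\fm_0$ is smooth, and its derivatives of order at most $2d+3$ are bounded in $B_4$ by $N(d,\sigma,\Lambda,R)$. The function $\fm_1$ is the Fourier transform of a measure $\beta$ with
\[
\int w\,d\beta\le2^{d+1}\int_{|y|\ge R}(1+|y|)^s\,\tilde K(dy)\le NR^{s-\sigma}.
\]
Since $w$ is submultiplicative and $w\le(1+|x|)^{d+2}$, taking $R=1$ gives the bound for $\cF^{-1}(\phi\fm)$.

Now assume \eqref{lower}. The cut-off only affects rescaled jumps with $|y|<4/T$ or $|y|>T/4$. Hence, on the support of $\phi$,
\[
-\Re\,\fm(\xi)\ge\nu|\xi|^\sigma-N(T^{\sigma-2}+T^{-\sigma})\ge3\nu_0,\qquad\nu_0:=\nu/96,
\]
if $j\ge J_0$. Fix $R$ so large that $\int w\,d\beta\le\nu_0$. Then $\Re\,\fm_0\le-2\nu_0$ on the support of $\phi$. Integration by parts gives
\[
|\cF^{-1}(\phi e^{t\fm_0})(x)|\le N(1+t)^{2d+3}e^{-2\nu_0t}(1+|x|)^{-2d-3},\qquad t\ge0.
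\]
Moreover, $e^{t\fm_1}$ is the Fourier transform of the measure $\sum_{n\ge0}t^n\beta^{*n}/n!$, and the integral of $w$ against this measure is at most $e^{\nu_0t}$. Therefore
\[
\cF^{-1}\Big(\frac{\phi}{\lambda-\fm}\Big)=\int_0^\infty e^{-\lambda t}\cF^{-1}\big(\phi e^{t\fm_0}e^{t\fm_1}\big)\,dt
\]
has norm at most $N\int_0^\infty(1+t)^{2d+3}e^{-\nu_0t}\,dt\le N$ in $L_1(w\,dx)$.
\end{proof}

Finally, we average over the freezing point. Take a nonnegative $\eta\in C_0^\infty(B_{1/2})$ with unit integral, and set $\eta_{j,z}(x)=r_j^{-d}\eta((x-z)/r_j)$, so that $\int\eta_{j,z}(x)\,dz=1$.

\begin{lemma}\label{average}
Let $k_{j,z}$ be any measurable family satisfying \eqref{kw}. Then the kernels
\[
P_j(x,y)=r_j^{-d}\int_{B_{r_j}(x)\cup B_{r_j}(y)}|k_{j,z}(x-y)|\,dz
\]
are admissible. Moreover, for $h\in L_p$,
\begin{equation}\label{swap}
\Big\|\int\eta_{j,z}\,(k_{j,z}*h)\,dz-\int k_{j,z}*(\eta_{j,z}h)\,dz\Big\|_{L_p}\le N2^{-s\varepsilon j}\|h\|_{L_p}.
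\end{equation}
\end{lemma}

\begin{proof}
Consider the part of $P_j$ with $z\in B_{r_j}(x)$; the other part is handled in the same way. Its integral in $y$ with the weight $(1+2^j|x-y|)^s$ is bounded by \eqref{kw}. For $z\in B_{r_j}(x)$ we have $1+|z-y|/r_j\le2(1+|x-y|/r_j)$. Thus, by Fubini's theorem and \eqref{kw}, its weighted integral in $x$ is at most
\[
Nr_j^{-d}\int(1+|z-y|/r_j)^{-d-1}\,dz\le N.
\]
This proves \eqref{adm}. Since $|\eta_{j,z}(x)-\eta_{j,z}(y)|\le Nr_j^{-d}(|x-y|/r_j)^s$, the kernel of the operator in \eqref{swap} is bounded by $N2^{-s\varepsilon j}(2^j|x-y|)^sP_j(x,y)$. Schur's test gives \eqref{swap}.
\end{proof}

\section{$L_p$-estimate}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
In the first three steps $u$ is a Schwartz function with compact spectrum, so that $u=\sum u_j$ is a finite sum, and $J$ is a large integer.

\emph{Step 1: continuity.} With $k_{j,z}$ from Lemma \ref{kernel}, set
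\[
U_j=2^{j\sigma}\int k_{j,z}*(\eta_{j,z}u_j)\,dz,\qquad j\ge1.
\]
The integral converges in $L_1$, so $U_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Applying \eqref{repro} to $U_j$ and to $u_j$, we get $|U_j|\le N\Theta_jP_j\Theta_j(2^{j\sigma}|u_j|)$, where $P_j$ is from Lemma \ref{average}. By Lemma \ref{CZ} and \eqref{LP},
\begin{equation}\label{U}
\Big\|\sum_{j\ge J}U_j\Big\|_{L_p}\le N\|u\|_{H^\sigma_p}.
\end{equation}
We compare both $U_j$ and $Lu_j$ with $\int\eta_{j,z}L_{j,z}u_j\,dz$. By \eqref{swap} and \eqref{f2},
\begin{equation}\label{err}
|U_j-Lu_j|\le NW_j+e_j.
\end{equation}
Here and below, $e_j$ stands for various nonnegative functions with $\|e_j\|_{L_p}\le N2^{-s\varepsilon j}\|u\|_{H^\sigma_p}$. For $j<J$ we use $\|Lu_j\|_{L_p}\le N2^{j\sigma}\|u\|_{L_p}$, which follows from \eqref{f1} and \eqref{single}. Together with \eqref{W}, this gives
\begin{equation}\label{decomp}
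Lu=\sum_{j\ge J}U_j+R,\qquad\|R\|_{L_p}\le\delta_J\|u\|_{H^\sigma_p}+N2^{J\sigma}\|u\|_{L_p}.
\end{equation}
Choosing $J$ with $\delta_J\le1$ and using \eqref{U}, we find
\begin{equation}\label{cont}
\|Lu\|_{L_p}\le N\|u\|_{H^\sigma_p}+N_1\|u\|_{L_p}.
\end{equation}
For a general Schwartz function, the partial sums of $\sum u_j$ converge to $u$ in the Schwartz topology, so their images under $L$ converge to $Lu$ uniformly. Hence \eqref{cont} holds on the Schwartz class. This proves the continuity of $L$.

\emph{Step 2: a commutator estimate.} We claim that
\begin{equation}\label{comm}
\|(\Delta_jLu-Lu_j)_{j\ge J+2}\|_{L_p(\ell_2)}\le\delta_J\|u\|_{H^\sigma_p}+N2^{J\sigma}\|u\|_{L_p}.
\end{equation}
Indeed, $\Delta_jU_i=\Delta_ju_i=0$ for $|i-j|>2$. Thus, by \eqref{decomp}, for $j\ge J+2$,
\[
\Delta_jLu-Lu_j=\Delta_jR+\sum_{|i-j|\le2}\big(\Delta_jU_i-L\Delta_ju_i\big).
\]
For $|i-j|\le2$ the kernels $\Delta_jk_{i,z}$ satisfy \eqref{kw} with the weight $w_i$, because $w_i$ is submultiplicative and the kernel of $\Delta_j$ has norm at most $N$ in $L_1(w_i\,dx)$. By \eqref{swap} for these kernels, $\Delta_jU_i$ differs from
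\[
2^{i\sigma}\int\eta_{i,z}\,\big((\Delta_jk_{i,z})*u_i\big)\,dz=\int\eta_{i,z}\,L_{i,z}\Delta_ju_i\,dz
\]
by at most $e_i$. Using \eqref{f2} we get, as in \eqref{err},
\[
|\Delta_jU_i-L\Delta_ju_i|\le NW_i+e_i.
\]
Now \eqref{comm} follows from \eqref{W}, \eqref{decomp}, and \eqref{LP} applied to $R$.

\emph{Step 3: the a priori estimate.} Assume \eqref{lower} and $J\ge J_0$. Let $\lambda\ge0$, $f=Lu-\lambda u$, and
\[
f_j=Lu_j-\lambda u_j=\Delta_jf-(\Delta_jLu-Lu_j).
\]
For $j\ge J+2$, Lemma \ref{kernel} gives
\[
2^{j\sigma}u_j(x)=\int\eta_{j,z}(x)\int q_{j,z}(x-y)\,(\lambda u_j-L_{j,z}u_j)(y)\,dy\,dz.
\]
Here $|x-z|<r_j/2$, so either $|y-z|\le r_j$ or $|x-y|>r_j/2$. By Lemma \ref{freeze},
\[
|(\lambda u_j-L_{j,z}u_j)(y)|\le|f_j(y)|+NW_j(y)+N2^{-s\varepsilon j}(2^j|x-y|)^sG_j(y).
\]
Let $P_j$ now be the admissible kernels associated with $q_{j,z}$ in Lemma \ref{average}. By Schur's test and \eqref{single}, the contribution of the last term is at most $e_j$. For the other two terms we use $|q_{j,z}|\le N|q_{j,z}|*\Theta_j$, which is \eqref{repro}. We obtain
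\[
2^{j\sigma}|u_j|\le NP_j\Theta_j(|f_j|+W_j)+e_j.
\]
Since $|u_j|\le N\Theta_j|u_j|$, the same inequality holds with $\Theta_jP_j\Theta_j$ in place of $P_j\Theta_j$. By Lemma \ref{CZ}, \eqref{LP}, \eqref{W}, and \eqref{comm},
\[
\|(2^{j\sigma}u_j)_{j\ge J+2}\|_{L_p(\ell_2)}\le N\|f\|_{L_p}+\delta_J\|u\|_{H^\sigma_p}+N2^{J\sigma}\|u\|_{L_p}.
\]
The terms with $j<J+2$ contribute at most $N2^{J\sigma}\|u\|_{L_p}$. We use \eqref{LP} once more and fix $J$ so large that the term with $\delta_J$ is absorbed. This yields
\[
\|u\|_{H^\sigma_p}\le N\|f\|_{L_p}+N_1\|u\|_{L_p}
\]
with constants independent of $\lambda$. As $\lambda u=Lu-f$, this inequality and \eqref{cont} give \eqref{est0}. By density and the continuity of $L$, \eqref{est0} holds for all $u\in H^\sigma_p$.

\emph{Step 4: solvability.} If $\lambda\ge2N_1$, the last term in \eqref{est0} is absorbed. Together with the interpolation inequality $\|u\|_{\dot H^{\sigma/2}_p}^2\le N\|u\|_{L_p}\|u\|_{\dot H^\sigma_p}$, this gives \eqref{est} and the uniqueness.

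Let $\mu_0$ be the L\'evy measure of $-(-\Delta)^{\sigma/2}$. The kernels $tK+(1-t)\mu_0$, $0\le t\le1$, satisfy the hypotheses of the theorem with the same $\omega$ and $\kappa$, and with $\min\{\nu,1\}$ and $\Lambda+N(d,\sigma)$ in place of $\nu$ and $\Lambda$. In Assumption B one takes $\mu+\mu_0$ as the reference measure. Hence \eqref{est} holds for these kernels, uniformly in $t$, if $\lambda\ge\lambda_0$ and $\lambda_0$ is large enough. For $t=0$ the equation is solvable by the Mikhlin multiplier theorem. The method of continuity completes the proof.
\end{proof}

\section{Counterexamples}\label{sec6}

For part (i) of Theorem \ref{sharp}, we add to the fractional Laplacian jumps of length about $2^{-k}$ which are aimed at a lattice of spacing $2^{-k}$. We then test the operator on a sum of functions with peaks on these lattices. The lattices are translated at random in order to control the interaction between different scales. A random construction for a related purpose, namely lower bounds for Peetre's maximal function, appears in \cite{CS06}. In this section, $N$ depends only on $d$ and $\sigma$ unless indicated otherwise.

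\begin{proof}[Proof of Theorem \ref{sharp} (i)]
\emph{Step 1: the scales.} For $n\ge1$, the sets
\[
\{k\in\bZ:\ k\ge0,\ 2^{-n}<\omega(2^{-k})\le2^{1-n}\}
\]
are consecutive finite intervals of integers, possibly empty, which cover all $k\ge0$. Let $m_n=\lfloor n/(d-\sigma)\rfloor$ if $\sigma\le d/2$, and $m_n=0$ if $\sigma>d/2$. Let $I_n$ be what remains of the $n$th interval after its last $m_n+n$ elements are removed, and put $I=\bigcup_nI_n$. For $k\in I_n$ set $\alpha_k=2^{-n}$ and $M_k=2^{m_n}$. Then
\begin{equation}\label{alpha}
\alpha_k\le\omega(2^{-k}/M_k),\qquad\sum_{k\in I}\Phi(\alpha_k)=\infty.
\end{equation}
The first assertion holds because $k+m_n$ lies in the $n$th interval. The second holds because $\sum_k\Phi(\omega(2^{-k}))=\infty$, $\Phi(2t)\le4\Phi(t)$, and $\sum_n(m_n+n)\Phi(2^{-n})<\infty$.

For $k\in I$ let $\Xi_k=\{\xi\in\bZ^d:0<|\xi|\le M_k\}$. On $\bT^d=\bR^d/\bZ^d$ define
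\[
V_k(x)=\alpha_k\sum_{\xi\in\Xi_k}|\xi|^{-2\sigma}e^{2\pi i\xi\cdot x},\qquad
F_k(x)=\alpha_k\sum_{\xi\in\Xi_k}|\xi|^{-\sigma}e^{2\pi i\xi\cdot x}.
\]
These functions are real and have mean zero, and $(-\Delta)^{\sigma/2}V_k=(2\pi)^\sigma F_k$. We have $M_k\approx\alpha_k^{-1/(d-\sigma)}$ if $\sigma\le d/2$, and $M_k=1$ otherwise. Hence, in each of the three cases in \eqref{Phi},
\begin{equation}\label{F}
\sup|F_k|\le\alpha_k\sum_{\xi\in\Xi_k}|\xi|^{-\sigma}\le N,\qquad
\int_{\bT^d}F_k^2\,dx=\alpha_k^2\sum_{\xi\in\Xi_k}|\xi|^{-2\sigma}\approx\Phi(\alpha_k).
\end{equation}
Let $b_k$ be the Fej\'er kernel on $\bT^d$ with Fourier coefficients $\prod_{i=1}^d(1-|\xi_i|/(2M_k))_+$. It is nonnegative and has unit integral, and $\|\nabla b_k\|_{L_1(\bT^d)}\le NM_k$ by Bernstein's inequality. Its coefficients lie in $[2^{-d},1]$ on $\Xi_k$, so that
\begin{equation}\label{gamma}
\gamma_k:=\alpha_k\int_{\bT^d}V_kb_k\,dx\approx\Phi(\alpha_k).
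\end{equation}

\emph{Step 2: the operator.} Take a nonnegative $\vartheta\in C_0^\infty(\bR^d\setminus\{0\})$ whose translates by $\bZ^d$ sum to $1$. Then $\int_{\bR^d}h\vartheta\,dy=\int_{\bT^d}h\,dy$ for periodic $h$. Given points $\theta_k\in\bT^d$, $k\in I$, set
\begin{gather*}
K_k(x,y)=\alpha_k2^{k(d+\sigma)}\,b_k\big(2^k(x+y)+\theta_k\big)\,\vartheta(2^ky),\\
E_kv(x)=\int\big(v(x+y)+v(x-y)-2v(x)\big)K_k(x,y)\,dy,\\
E=\sum_{k\in I}E_k,\qquad L=-(-\Delta)^{\sigma/2}+E.
\end{gather*}
The function $K_k(x,\cdot)$ is supported where $|y|\approx2^{-k}$ and has integral $\alpha_k2^{k\sigma}$. For $0<|x-z|\le1$,
\[
\int|K_k(x,y)-K_k(z,y)|\,dy\le N\alpha_k2^{k\sigma}\min\{1,2^kM_k|x-z|\}\le N2^{k\sigma}\omega(|x-z|).
\]
Here we used \eqref{alpha} and the monotonicity of $\omega(r)$ and $\omega(r)/r$. Only the indices with $2^k\le N/\rho$ contribute to $B_\rho^c$. Thus, for every choice of the $\theta_k$, the kernel of $L$ is regular and satisfies \eqref{TV}.

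\emph{Step 3: interaction of scales.} Set $v_k(x)=2^{-k\sigma}V_k(2^kx+\theta_k)$. For $j,k\in I$, let $e_{jk}$ be the supremum of $|E_jv_k(x)|$ over $x$, $\theta_j$, and $\theta_k$. Estimating the second difference of each exponential, we find
\begin{equation}\label{ejk}
e_{jk}\le N\alpha_j\alpha_k\sum_{\xi\in\Xi_k}|\xi|^{-\sigma}h(2^{k-j}|\xi|),\qquad h(t):=\min\{t^{-\sigma},t^{2-\sigma}\}.
\end{equation}
Note that $\sum_{l\in\bZ}h(2^lt)\le N$ for all $t>0$, and that $\alpha_k$ and $\Xi_k$ do not depend on $k\in I_n$. Therefore \eqref{F} gives
\begin{equation}\label{same}
\sum_{j\in I_n}(e_{jk}+e_{kj})\le N\alpha_k,\qquad k\in I_n.
\end{equation}
Next let $k\in I_n$ and $j\in I_{n'}$ with $n'>n$, so that $j>\max I_n+m_n+n$. By \eqref{ejk} and \eqref{F},
\[
e_{jk}\le N2^{-(2-\sigma)(j-k-m_n)},\qquad e_{kj}\le N2^{-\sigma(j-k)}.
\]
For fixed $n$, the sum of these bounds over all such $j$ and $k$ is at most $N2^{-cn}$. Hence
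\begin{equation}\label{cross}
\sum_{n\ne n'}\ \sum_{k\in I_n}\sum_{j\in I_{n'}}e_{jk}\le N.
\end{equation}

\emph{Step 4: choice of the translations.} Let the $\theta_k$ be independent and uniformly distributed in $\bT^d$. For $l\ge1$ put
\[
I^l=\bigcup_{n\le l}I_n,\qquad w_l=\sum_{k\in I^l}v_k,\qquad\Gamma_l=\sum_{k\in I^l}\gamma_k.
\]
By \eqref{alpha} and \eqref{gamma}, $\Gamma_l\to\infty$. We claim that, for all $x$ and $q\ge2$,
\begin{equation}\label{moments}
\bE\big|(-\Delta)^{\sigma/2}w_l(x)\big|^q+\bE\big|Ew_l(x)-\Gamma_l\big|^q\le N(d,\sigma,q)(1+\Gamma_l)^{q/2}.
\end{equation}

The random variable $(-\Delta)^{\sigma/2}w_l(x)$ is the sum of the independent centered variables $X_k=(2\pi)^\sigma F_k(2^kx+\theta_k)$. Rosenthal's inequality \cite{Ro70} bounds its $q$th absolute moment by $N(q)\big((\sum\bE X_k^2)^{q/2}+\sum\bE|X_k|^q\big)$. By \eqref{F} and \eqref{gamma}, this gives the bound for the first term in \eqref{moments}.

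By \eqref{cross}, $Ew_l(x)$ differs by at most $N$ from the finite sum $Z=\sum_{j,k\in I^l}E_jv_k(x)$. If $j\ne k$, integration in $\theta_k$ shows that $\bE\,E_jv_k(x)=0$. For $j=k$ we have
\[
\bE\,E_kv_k(x)=\alpha_k\int_{\bT^d}\int_{\bT^d}\big(V_k(X+y)+V_k(X-y)-2V_k(X)\big)b_k(X+y)\,dy\,dX=\gamma_k.
\]
Indeed, after the substitution $X'=X+y$, the terms $V_k(X'-2y)$ and $V_k(X'-y)$ have mean zero in $y$. Thus $\bE Z=\Gamma_l$.

Changing one variable $\theta_k$ changes $Z$ by at most $d_k=2\sum_{j\in I^l}(e_{jk}+e_{kj})$. By \eqref{same}, \eqref{cross}, and $\alpha_k^2\le\Phi(\alpha_k)$, we have $\sum_{k\in I^l}d_k^2\le N(1+\Gamma_l)$. The bounded differences inequality \cite{Mc89},
\[
\bP(|Z-\bE Z|>t)\le2\exp\Big(-2t^2\Big/\sum_kd_k^2\Big),
\]
now completes the proof of \eqref{moments}.

Choose $l_i$ with $\Gamma_{l_i}\ge2^i$ and set $\bar w_i=w_{l_i}/\Gamma_{l_i}$. By \eqref{moments}, for all integers $q,R\ge2$,
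\[
\bE\sum_i\int_{B_R}\big(|(-\Delta)^{\sigma/2}\bar w_i|^q+|E\bar w_i-1|^q\big)\,dx<\infty.
\]
We can therefore fix the $\theta_k$ so that
\begin{equation}\label{limit}
(-\Delta)^{\sigma/2}\bar w_i\to0,\quad L\bar w_i\to1\quad\text{in }L_p(B_R)\text{ for all }p,R<\infty.
\end{equation}

\emph{Step 5: localization.} Fix $\beta$ with $\max\{\sigma-1,0\}<\beta<\min\{\sigma,1\}$. By \eqref{F}, $\|v_k\|_{C^\beta}\le N2^{-k(\sigma-\beta)}$, and so $\|\bar w_i\|_{C^\beta}\le N2^{-i}$. Let $g\in C_0^\infty$. If $K(x,y)$ is the density of the kernel of $L$, then
\[
L(g\bar w_i)-gL\bar w_i=\bar w_iLg+\int\big(g(x+y)-g(x)\big)\big(\bar w_i(x+y)-\bar w_i(x)\big)K(x,y)\,dy.
\]
The jumps of $E$ have bounded length, so for large $|x|$ only the fractional Laplacian contributes to the right-hand side. By \eqref{upper} and $1+\beta>\sigma$, the right-hand side is thus bounded by $N(g)2^{-i}(1+|x|)^{-d-\sigma}$. For the same reason $Lg\in L_p$ for all $p$. The same bound holds with $-(-\Delta)^{\sigma/2}$ in place of $L$. Hence, by \eqref{limit}, for every $p\in(1,\infty)$,
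\[
g\bar w_i\to0\quad\text{in }H^\sigma_p,\qquad L(g\bar w_i)\to g\quad\text{in }L_p.
\]
Since $g\bar w_i\in C_0^\infty$, the closure of the graph of $L$ is a linear space containing $(0,g)$ and $(g,Lg)$ for all $g\in C_0^\infty$. It is therefore all of $H^\sigma_p\times L_p$, and $L$ is not continuous. If \eqref{est0} held on $C_0^\infty$, then by approximating $(u,\lambda u)$ we would get $\|u\|_{H^\sigma_p}\le N_1\|u\|_{L_p}$ for all $u\in H^\sigma_p$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Take a nonnegative $u\in C_0^\infty(B_1)$, $u\not\equiv0$, and a smooth $h\ge0$ which vanishes in $B_2$ and equals $|x|^{-\sigma}$ outside $B_3$. Set
\[
K(x,y)=|y|^{-d-\sigma}+K_1(x,y),\qquad K_1(x,y)=h(x)\big(u(x+y)+u(x-y)\big).
\]
Since $K_1$ vanishes unless $|y|\le2|x|$, and $|h|+|\nabla h|\le N|x|^{-\sigma}$, we have
\[
\int_{|y|\ge\rho}\big(K_1+|\nabla_xK_1|\big)\,dy\le N\rho^{-\sigma},
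\]
where $N$ now also depends on $u$ and $h$. Thus $K$ is regular and satisfies \eqref{TV} with $\omega(r)=r$. For $|x|>3$,
\[
Lu(x)=\int u(x+y)K(x,y)\,dy\ge|x|^{-\sigma}\|u\|_{L_2}^2.
\]
Hence $Lu\notin L_p$ if $p\le d/\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CZ16} Z.-Q. Chen and X. Zhang, Uniqueness of stable-like processes, arXiv:1604.02681.

\bibitem{CS06} M. Christ and A. Seeger, Necessary conditions for vector-valued operator inequalities in harmonic analysis, \emph{Proc. London Math. Soc.} \textbf{93} (2006).

\bibitem{CM78} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57}, 1978.

\bibitem{DJK23} H. Dong, P. Jung, and D. Kim, Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations, \emph{Calc. Var. Partial Differential Equations} \textbf{62} (2023); arXiv:2111.04029.

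\bibitem{DJK26} H. Dong, P. Jung, and D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients, arXiv:2611.31039.

\bibitem{DK12} H. Dong and D. Kim, On $L_p$-estimates for a class of non-local elliptic equations, \emph{J. Funct. Anal.} \textbf{262} (2012), 1166--1199.

\bibitem{DR} H. Dong and J. Ryu, $L_p$-estimates for nonlocal equations with general L\'evy measures, arXiv:2512.24704.

\bibitem{Du01} J. Duoandikoetxea, \emph{Fourier Analysis}, Graduate Studies in Mathematics \textbf{29}, Amer. Math. Soc., 2001.

\bibitem{FS71} C. Fefferman and E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} \textbf{93} (1971), 107--115.

\bibitem{Ga73} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{Liu} C. Liu, preprint, 2026; cited here as described in \cite{DJK26,Ryu}.

\bibitem{Mc89} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

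\bibitem{MP14} R. Mikulevicius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem, \emph{J. Differential Equations} \textbf{256} (2014), 1581--1626.

\bibitem{Pe75} J. Peetre, On spaces of Triebel--Lizorkin type, \emph{Ark. Mat.} \textbf{13} (1975), 123--130.

\bibitem{Ro70} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\bibitem{Ryu} J. Ryu, Sobolev regularity for nondivergence form nonlocal equations with irregular kernels, arXiv:2611.20875.

\bibitem{Ta91} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{Tr83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Zh13} X. Zhang, $L^p$-maximal regularity of nonlocal parabolic equations and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{30} (2013), 573--614.

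\end{thebibliography}

\end{document}
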